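# Positively Curved Principal Bundles over Round and Nearly Round Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a compact connected Lie group of positive dimension acts freely and isometrically on a closed positively curved manifold with quotient a round sphere $S^m$, $m\ge2$, then either the group is a circle and $m=2$, or it has dimension three and $4\mid m$. The orbits need not be totally geodesic. This restriction disappears under arbitrarily small changes of the quotient metric. Every triaxial Poisson sphere in a given linear family, close enough to the round one, is the quotient of a positively curved $S^2\times S^3$ by a free $\mathrm{SU}(2)$-action with arbitrarily small orbits. The obstruction comes from the holonomy of great circles, and the construction uses the slow precession of geodesics on the perturbed base.

## 1. Introduction

Riemannian submersions are the main source of positively curved manifolds, and a basic question is how large their fibers can be. If the fibers are totally geodesic, positive curvature makes the bundle fat in the sense of Weinstein [We]. The fiber dimension is then smaller than the Radon–Hurwitz number of the dimension of the base; see Ferus [Fe]. Curvature conditions for connection metrics were given by Chaves, Derdzinski and Rigas [CDR], and the effect of varying the fiber metric was studied by Tapp [Ta] and by Shankar, Tapp and Tuschmann [STT]. Without total geodesy, Sperança [Sp] showed that bounded holonomy forces the base to be even-dimensional.

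Recent constructions have changed this picture. Brendle and Hung [BH] found positive curvature on $S^2\times S^2$. Guo, Fang and Lu did so on $S^2\times S^3$ and $S^3\times S^3$ [GFL1, GFL2], and Ottenburger [Ot] treated further circle bundles over $S^2\times S^2$. Cavenaghi, Georgiev and Sperança [CGS] and Li and Petersen [LP] obtained positively curved submersions whose fibers are as large as the base. In [LP] the base can be arbitrarily close to round, and in [X] it is exactly the round $S^6$. We show that for free group actions a round base still imposes the Radon–Hurwitz bound.

**Theorem 1.1.** *Let a compact connected Lie group $G$ of positive dimension act freely and isometrically on a closed connected manifold $M$ with $\sec>0$. Suppose $M/G$ is a round sphere $S^m$, $m\ge2$. Then either $G=S^1$ and $m=2$, or $\dim G=3$ and $m$ is divisible by $4$.*

Fix a symmetric $3\times3$ matrix $D$ with distinct eigenvalues. For small $a$, let $b_a$ be the metric on the unit sphere $S^2\subset\mathbb R^3$ with dual metric
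$$
|\xi|_{b_a}^2=|\sigma|^2+a\langle D\sigma,\sigma\rangle,\qquad \sigma=p\times\xi,\quad \xi\in T_p^*S^2\cong p^\perp. \tag{1.1}
$$
These are the Poisson spheres of rigid body mechanics, and $b_0$ is round.

**Theorem 1.2.** *For every sufficiently small $a>0$, the manifold $S^2\times\mathrm{SU}(2)$ has metrics with $\sec>0$, invariant under right multiplication on the second factor, whose quotient is $(S^2,b_a)$ and whose orbits have arbitrarily small diameter. For $a=0$ it has no invariant metric with $\sec>0$ and this quotient.*

Dividing by a circle gives positively curved metrics on $S^2\times S^2$ that collapse to $(S^2,b_a)$.

The construction has three stages. First, we reduce positivity for small orbits to one inequality along geodesics of the base. Second, we choose a connection on $TS^2\oplus\mathbb R$ that produces curvature wherever a fixed linear function of $\sigma$ is nonzero. Third, we treat the remaining geodesics. On $b_a$ the vector $\sigma$ precesses by Euler's equation and cannot stay in the zero set of that function, and a quadratic change of the fiber metric turns this motion into curvature. The last step adapts the auxiliary quadratic forms used in hypocoercivity [Vi]. The constructions in [BH, GFL1] instead minimize curvature near a family of flat tori, a step that is not needed here.

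**Scope.** These theorems do not produce a new positively curved diffeomorphism type, and in that respect they fall short of the papers cited above. The spaces $S^2\times S^2$ and $S^2\times S^3$ are due to [BH] and [GFL1]. The contribution here is the obstruction in Theorem 1.1, its instability, and a short construction with prescribed quotient and small orbits.

**Paper organization.** Section 2 contains the curvature formulas. Section 3 states the construction and deduces Theorem 1.2, and Sections 4–6 prove its three parts. Section 7 proves Theorem 1.1. The appendices contain a coordinate computation and a Stiefel–Whitney class computation.

## 2. Preliminaries

Our sign convention gives the unit sphere curvature one. For covectors $\alpha,\beta$ at a point, put
$$
\mathcal K(\alpha,\beta)=\operatorname{Rm}(\alpha^\sharp,\beta^\sharp,\beta^\sharp,\alpha^\sharp).
$$
A metric has $\sec>0$ exactly when $\mathcal K>0$ on all linearly independent pairs.

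Let $M\to B$ be a principal $G$-bundle and $E$ its adjoint bundle. We identify $E$ with $E^*$ by a bi-invariant inner product. When $\dim G=3$, we identify the Lie algebra with $(\mathbb R^3,\times)$.

An invariant metric on $M$ consists of a metric $b$ on $B$, a connection with curvature $F$, and a positive definite quadratic form $h$ on $E$. A covector has a horizontal part $\xi$ and a vertical part $\tau\in E$, and its squared norm is
$$
|\xi|_b^2+h(\tau,\tau).
$$
Thus large $h$ means small orbits. We write $F_\tau=\langle F,\tau\rangle$.

**Lemma 2.1.** *Let $\alpha=(X^\flat,0)$ and $\beta=(Y^\flat,\tau)$. Then*
$$
\begin{aligned}
\mathcal K(\alpha,\beta)={}&\operatorname{Rm}_b(X,Y,Y,X)+\tfrac14|\iota_XF_\tau|^2-\langle(\nabla_XF)(X,Y),\tau\rangle\\
&+\tfrac12(\nabla^2_{X,X}h)(\tau,\tau)-\tfrac34\,|F(X,Y)-(\nabla_Xh)\tau|^2_{h^{-1}}.
\end{aligned}\tag{2.1}
$$

Versions of this formula appear in [CDR, Ta, STT]. Appendix A derives it in the form needed here.

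Replacing $h$ by $h+\lambda|\cdot|^2$, $\lambda>0$, is a Cheeger deformation. If $\alpha,\beta$ have vertical parts $\tau_1,\tau_2$, then [Ch; Zi, Proposition 1.3] gives
$$
\mathcal K_{h+\lambda|\cdot|^2}(\alpha,\beta)\ge\mathcal K_h(\alpha,\beta)+\tfrac{\lambda^3}{4}\,|[\tau_1,\tau_2]|^2. \tag{2.2}
$$

Throughout, a prime denotes differentiation along a unit-speed geodesic of $B$ with tangent $X$, with $\tau$ extended as a parallel section.

## 3. The metric construction

Let $B$ be an oriented surface with Gauss curvature $K>0$, let $J$ be rotation by $\pi/2$, and take $G=\mathrm{SU}(2)$. For a quadratic form $H$ on $E$, of any signature, define
$$
u=F_\tau(X,JX),\qquad \Phi(X,\tau)=u^2-\frac{(u')^2}{K}+\frac12\,H(\tau,\tau)''. \tag{3.1}
$$
Let $v$ be the vector field $v(\sigma)=D\sigma\times\sigma$ on $\mathbb R^3$, acting on functions by differentiation.

**Theorem 3.1.**

1. *If $\Phi(X,\tau)>0$ for all unit $X$ and all $\tau\ne0$, then $h=\lambda|\cdot|^2+\frac14H$ defines a metric with $\sec>0$ for every sufficiently large $\lambda$.*
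2. *There are a linear form $\ell$ and a quadratic form $f$ on $\mathbb R^3$, and a constant $c_0>0$, such that $\ell^2+v(vf)\ge c_0$ on $\{\frac12\le|\sigma|\le2\}$.*
3. *For $B=(S^2,b_a)$ with $a>0$ sufficiently small, the trivial $\mathrm{SU}(2)$-bundle has a connection and a form $H$ with $\Phi(X,\tau)>0$ for all unit $X$ and all $\tau\neq0$.*

*Proof of Theorem 1.2.* Parts (1) and (3) give invariant metrics with $\sec>0$ and quotient $b_a$. Their orbits have diameter $O(\lambda^{-1/2})$. The assertion for $a=0$ is a case of Theorem 1.1. ∎

Part (1) is proved in Section 4 and part (2) in Section 5. Section 6 uses part (2) to prove part (3). The connection depends on two parameters $\varepsilon$ and $\Lambda$. We choose $a$ first, set $\varepsilon=a^4$, then take $\Lambda$ small, and finally take $\lambda$ large.

## 4. Curvature for small orbits

Consider first a plane of covectors whose vertical parts span at most a line. It has a basis
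$$
\alpha=(X^\flat,0),\qquad \beta=(y(JX)^\flat,\tau),\qquad |X|=1,\quad y^2+|\tau|^2=1.
$$
Let $h=\lambda|\cdot|^2+\frac14H$. Then $\nabla h$ does not depend on $\lambda$, and $h^{-1}=O(\lambda^{-1})$. Formula (2.1) gives
$$
\begin{aligned}
\mathcal K(\alpha,\beta)&=Ky^2-yu'+\tfrac14u^2+\tfrac18H(\tau,\tau)''+O(\lambda^{-1})\\
&=K\Bigl(y-\frac{u'}{2K}\Bigr)^2+\tfrac14\Phi(X,\tau)+O(\lambda^{-1}).
\end{aligned}
$$
The sum of the first two terms has a positive minimum on the compact set of such bases. Fix $\lambda_1$ large enough that $\mathcal K>0$ on all these planes. By continuity, $\mathcal K>0$ on a neighborhood $\mathcal U$ of them in the Grassmann bundle of $T^*M$.

By (2.2), positivity on $\mathcal U$ persists for $\lambda\ge\lambda_1$. Outside $\mathcal U$, use bases that are orthonormal for the fixed parameter $\lambda_1$. Compactness bounds $|\tau_1\times\tau_2|$ away from zero there. Hence (2.2) gives positivity outside $\mathcal U$ for large $\lambda$. This proves part (1) of Theorem 3.1.

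## 5. The geodesic flow of the base

For $X\in T_pS^2$, put $\sigma(X)=p\times X^\flat$, where the index is lowered with $b_a$. This is linear in $X$. The Hamiltonian (1.1) depends only on the angular momentum $\sigma$. Along geodesics we therefore have Euler's equation
$$
\sigma(X)'=a\,v(\sigma(X)). \tag{5.1}
$$
The flow of $v$ preserves $|\sigma|^2$ and $\langle D\sigma,\sigma\rangle$.

Choose a linear form $\ell$ whose kernel contains no eigenvector of $D$. This is possible because the eigenvalues are distinct.

**Lemma 5.1.** *The functions $\ell$, $v\ell$ and $v(v\ell)$ have no common zero other than the origin.*

*Proof.* Suppose they vanish at $\sigma\ne0$, and let dots denote derivatives along the flow of $v$. Then $\sigma,\dot\sigma,\ddot\sigma\in\ker\ell$. Since $\sigma$ is not an eigenvector, $\dot\sigma$ is nonzero. It is perpendicular to $\sigma$, so $\sigma$ and $\dot\sigma$ span $\ker\ell$.

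Choose $e\in\mathbb R$ so that the bilinear form $q(w,w')=\langle(D-e)w,w'\rangle$ satisfies $q(\sigma,\sigma)=0$. This equation persists along the flow. Differentiating it gives
$$
q(\sigma,\dot\sigma)=0,\qquad q(\dot\sigma,\dot\sigma)+q(\sigma,\ddot\sigma)=0.
$$
Thus $q(\sigma,\cdot)$ vanishes on $\ker\ell$, and then $q(\dot\sigma,\dot\sigma)=0$. So $D-e$ maps the plane $\ker\ell$ into its normal line. It therefore annihilates a nonzero vector of that plane, contrary to the choice of $\ell$. ∎

The quadratic form $v\ell$ does not vanish identically on $\ker\ell$. Otherwise that plane would be invariant, and $v(v\ell)$ would vanish on it too. So $v\ell$ vanishes on at most two lines of $\ker\ell$.

By Lemma 5.1, the cubic $v(v\ell)$ is nonzero on these lines away from the origin. Choose a linear form $\ell_1$ with $\ell_1\cdot v(v\ell)>0$ there. For $f_0=\ell\ell_1+N\ell^2$ we have, on $\ker\ell$,
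$$
v(vf_0)=\ell_1\,v(v\ell)+2(v\ell)(v\ell_1)+2N(v\ell)^2.
$$
By compactness this is positive on $\ker\ell\cap\{\frac12\le|\sigma|\le2\}$ when $N$ is large. It remains positive near that set, and $\ell^2$ is bounded below on the rest of the shell. A small positive multiple $f$ of $f_0$ therefore satisfies part (2) of Theorem 3.1.

## 6. The connection and the fiber metric

Let $E=TS^2\oplus\mathbb Rn$, with $n$ a unit vector and with the orientation for which $X\times JX=n$ for unit $X$. This bundle is trivial, so it is the adjoint bundle of $S^2\times\mathrm{SU}(2)$. Every metric connection on it comes from a principal connection.

Let $\nabla^0$ be the sum of the Levi-Civita connection of $b_a$ and the trivial connection on $\mathbb Rn$. Define the one-form $\kappa(X)=\ell(\sigma(X))$, put $\varepsilon=a^4$, and set
$$
\nabla_X\tau=\nabla^0_X\tau+\bigl(\varepsilon\kappa(X)n-\Lambda X\bigr)\times\tau. \tag{6.1}
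$$
The curvature of $\nabla^0$ on an oriented orthonormal pair is the cross product with $-Kn$. Since $\nabla^0$ is torsion free on $TS^2$, the curvature of (6.1) is the cross product with
$$
-\mathsf Bn+\varepsilon\Lambda\kappa^\sharp,\qquad \mathsf B=K-\varepsilon\,{*d\kappa}-\Lambda^2.
$$
Write $\tau=\nu+\mu n$ with $\nu\in TS^2$. Up to a sign that does not affect $\Phi$, we have $u=\mathsf B\mu-\varepsilon\Lambda\kappa(\nu)$. Define
$$
H(\tau,\tau)=4\mu^2-136\,\varepsilon\Lambda\,\mu\,\kappa(\nu)+68\,\varepsilon^2a^{-2}\Lambda^2f(\sigma(\nu)). \tag{6.2}
$$

### 6.1. Rescaling

Along a geodesic, write
$$
\nu=xX+sJX,\qquad \mu=\Lambda r,\qquad k=\kappa(X),\qquad k_\perp=\kappa(JX),
$$
and put $z=\kappa(\nu)=kx+k_\perp s$. The equation $\nabla_X\tau=0$ becomes
$$
r'=s,\qquad x'=\varepsilon ks,\qquad s'=-\varepsilon kx-\Lambda^2r. \tag{6.3}
$$
Moreover $\Phi=\Lambda^2\widehat\Phi$, where
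$$
\widehat\Phi=(\mathsf Br-\varepsilon z)^2-\frac{(\mathsf B'r+\mathsf Bs-\varepsilon z')^2}{K}+2(r^2)''-68\varepsilon(rz)''+34\,\varepsilon^2a^{-2}f(\sigma(\nu))''. \tag{6.4}
$$
This is a quadratic form in $(r,x,s)$. Its coefficients are continuous on the unit tangent bundle and polynomial in $\Lambda^2$. It therefore suffices to prove that it is positive definite at $\Lambda=0$.

### 6.2. The estimate at $\Lambda=0$

From now on $C$ denotes constants independent of $a$, and $a$ is small. Then $\frac12\le|\sigma(X)|\le2$, and $K-1$, $\mathsf B-1$ and $\mathsf B'$ are $O(a)$. By (5.1), $|k'|+|k''|\le Ca$. The function $k_\perp$ and its first two derivatives are bounded. Hence (6.3) gives
$$
|z'|+|z''|\le C(|s|+a|x|). \tag{6.5}
$$

*The first two terms.* We have
$$
(\mathsf Br-\varepsilon z)^2\ge\tfrac38r^2-2\varepsilon^2k^2x^2-C\varepsilon^2s^2,
$$
$$
K^{-1}(\mathsf B'r+\mathsf Bs-\varepsilon z')^2\le2s^2+Ca^2r^2+C\varepsilon^2(s^2+a^2x^2).
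$$
Their difference is at least $\frac14r^2-\frac52s^2-2\varepsilon^2k^2x^2-C\varepsilon^2a^2x^2$.

*The third term.* Since $r''=-\varepsilon kx$,
$$
2(r^2)''=4s^2-4\varepsilon kxr\ge4s^2-\tfrac18r^2-32\varepsilon^2k^2x^2.
$$
The first three terms of (6.4) thus sum to at least
$$
\tfrac18r^2+\tfrac32s^2-34\varepsilon^2k^2x^2-C\varepsilon^2a^2x^2. \tag{6.6}
$$

*The fourth term.* Expanding and using (6.5) gives
$$
\begin{aligned}
-68\varepsilon(rz)''&=68\varepsilon^2k^2x^2+68\varepsilon^2kk_\perp xs-68\varepsilon(2sz'+rz'')\\
&\ge68\varepsilon^2k^2x^2-\tfrac1{16}r^2-\tfrac14s^2-C\varepsilon^2a^2x^2.
\end{aligned}\tag{6.7}
$$

*The last term.* Write $f(\sigma(\nu))=x^2f(\sigma(X))+xsf_1+s^2f_2$. The functions $f_1,f_2$ on the unit tangent bundle have uniformly bounded derivatives. By (5.1) and (6.3),
$$
f(\sigma(\nu))''=a^2x^2\,v(vf)+O\bigl(|xs|+s^2+\varepsilon x^2\bigr),
$$
where $v(vf)$ is evaluated at $\sigma(X)$. Since $\varepsilon=a^4$, we have $\varepsilon^2a^{-2}=\varepsilon a^2$ and $\varepsilon^3a^{-2}=\varepsilon^2a^2$. Therefore
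$$
34\,\varepsilon^2a^{-2}f(\sigma(\nu))''\ge34\varepsilon^2x^2\,v(vf)-\tfrac14s^2-C\varepsilon^2a^2x^2. \tag{6.8}
$$

Add (6.6), (6.7) and (6.8), and recall that $k=\ell(\sigma(X))$. Part (2) of Theorem 3.1 gives
$$
\widehat\Phi\ge\tfrac1{16}r^2+s^2+\varepsilon^2x^2\bigl(34c_0-Ca^2\bigr).
$$
This is positive definite for small $a>0$. With $a$ fixed, it stays positive definite for small $\Lambda>0$. This proves part (3) of Theorem 3.1.

## 7. Round quotients

We now prove Theorem 1.1. By Berger's theorem, a torus acting isometrically on a closed positively curved manifold has an orbit of dimension at most one; see [GS]. Hence $G$ has rank one and is $S^1$, $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$.

A circle bundle over $S^m$ with $m\ge3$ is trivial, so that case is excluded by Myers' theorem. We may therefore assume that $\dim G=3$, and we scale the base to have radius one.

Parallel translation trivializes the normal bundle of a great circle. We regard $u=\iota_XF_\tau$ as a function of arclength $y\in\mathbb R$ with values in the fixed normal space $X^\perp$.

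**Lemma 7.1.** *Let $\tau\ne0$ be parallel along a great circle.*

1. *If $\tau(y+2\pi)=\tau(y)$, then $u$ has nonzero mean.*
2. *If $\tau(y+2\pi)=-\tau(y)$, then the Fourier coefficient of $e^{iy/2}$ in $u$ is nonzero.*

*Proof.* Take $Y=\frac12u'$ in (2.1) and discard the last term, which is nonpositive. We obtain
$$
0<\tfrac14\bigl(|u|^2-|u'|^2\bigr)+\tfrac12h(\tau,\tau)''.
$$
In both cases $h(\tau,\tau)$ is $2\pi$-periodic, so $\int_0^{2\pi}|u|^2>\int_0^{2\pi}|u'|^2$. By Parseval's identity, $u$ has a nonzero Fourier component with frequency of absolute value less than one. The frequencies are integers in case (1) and half-odd-integers in case (2). Since $u$ is real, the conclusions follow. ∎

### 7.1. The case $m\ge3$

Since $H^2(S^m;\mathbb Z_2)=0$, the structure group lifts to $\mathrm{SU}(2)$. Fix $p\in S^m$ and identify $E_p$ with $\operatorname{Im}\mathbb H$.

For a unit vector $X\in T_pS^m$, let $q(X)\in\mathrm{SU}(2)$ be the holonomy around the great circle with initial velocity $X$. Put $w(X)=\operatorname{Im}q(X)$. Then $q(-X)=q(X)^{-1}$, so $w$ is odd. For $\tau\in E_p$, define
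$$
U(X,\tau)=\int_{-\pi}^{\pi}u(y)\,dy\in X^\perp.
$$
This is linear in $\tau$. Reversing the circle replaces $u(y)$ by $-u(-y)$, so $U$ is odd in $X$.

If $w(X)\times\tau=0$, then the holonomy fixes $\tau$. Lemma 7.1(1) then gives $U(X,\tau)\ne0$ for $\tau\neq0$. Hence
$$
(X,\tau)\longmapsto\bigl(U(X,\tau),\,w(X)\times\tau\bigr)\in X^\perp\oplus\tau^\perp
$$
is nowhere zero on $S^{m-1}\times S^2$ and is odd in each variable. It defines a nowhere zero section of
$$
\mathcal V=(\gamma_1^\perp\oplus\gamma_2^\perp)\otimes\gamma_1\otimes\gamma_2\longrightarrow\mathbb{RP}^{m-1}\times\mathbb{RP}^2,
$$
where $\gamma_1,\gamma_2$ are the tautological line bundles. So the top Stiefel–Whitney class of $\mathcal V$ vanishes. By Lemma B.1, $4\mid m$.

### 7.2. The case $m=2$

The following argument applies to both $\mathrm{SO}(3)$-bundles over $S^2$. Orient $S^2$ and let $\mathsf F=F(X,JX)$, a section of $E$ that does not depend on the unit vector $X$. We identify $u$ with the scalar function $\langle\mathsf F,\tau\rangle$.

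The holonomy in $E$ around a great circle $c$ is never the identity. Otherwise the mean of $u$ would be a linear function on a three-dimensional space of periodic sections, and its kernel would contradict Lemma 7.1(1).

The holonomy therefore has a unique axis. By Lemma 7.1(1), this axis contains a unique unit parallel section $n$ with $\int_c\langle\mathsf F,n\rangle\,dy>0$. The section $n$ depends continuously on $c$ and does not depend on its orientation. Let $\theta(c)\in(0,2\pi)$ be the rotation angle about $n$. For the reversed circle $\bar c$ we have $\theta(\bar c)=2\pi-\theta(c)$.

Choose a unit parallel section $\tau_1\perp n$, and put $\zeta=\tau_1+i\,n\times\tau_1$. Then $\zeta(y+2\pi)=e^{-i\theta}\zeta(y)$, so
$$
\langle\mathsf F,\zeta\rangle=\sum_{j\in\mathbb Z}c_j\,e^{i(j-\theta/2\pi)y}.
$$
The moduli $|c_j|$ do not depend on $\tau_1$ or on the starting point, and they are continuous in $c$. Reversing the circle exchanges $|c_j|$ and $|c_{1-j}|$. Thus
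$$
c\longmapsto\bigl(\theta(c)-\pi,\ |c_1|^2-|c_0|^2\bigr)
$$
is a continuous odd map from the two-sphere of oriented great circles to $\mathbb R^2$. By the Borsuk–Ulam theorem it has a zero.

At that zero, every section $\tau=\operatorname{Re}(e^{i\psi}\zeta)$ is antiperiodic. The coefficient of $e^{iy/2}$ in the corresponding $u$ is
$$
\tfrac12\bigl(e^{i\psi}c_1+e^{-i\psi}\overline{c_0}\bigr).
$$
Since $|c_0|=|c_1|$, this vanishes for some $\psi$, contradicting Lemma 7.1(2). So $m=2$ does not occur when $\dim G=3$, and Theorem 1.1 is proved. ∎

## Appendix A. Proof of Lemma 2.1

For locally closed one-forms $\alpha,\beta$, put $\mathsf a=\alpha^\sharp$ and $\mathsf b=\beta^\sharp$. The curvature formula of Micheli, Michor and Mumford [MMM] states that
$$
\begin{aligned}
\mathcal K(\alpha,\beta)={}&\tfrac12\bigl(\mathsf a\mathsf a|\beta|^2-(\mathsf a\mathsf b+\mathsf b\mathsf a)\langle\alpha,\beta\rangle+\mathsf b\mathsf b|\alpha|^2\bigr)\\
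&+\tfrac14\bigl(|d\langle\alpha,\beta\rangle|^2-\langle d|\alpha|^2,d|\beta|^2\rangle\bigr)-\tfrac34|[\mathsf a,\mathsf b]|^2.
\end{aligned}\tag{A.1}
$$

Use normal coordinates $x$ on $B$ and the radial gauge. The connection form is then
$$
A_x(Z)=\tfrac12F(x,Z)+\tfrac13(\nabla_xF)(x,Z)+O(|x|^3).
$$
Extend $X^\flat$ and $Y^\flat$ with constant coefficients. Extend the vertical part of $\beta$ as the differential of a function on $G$. The horizontal part of $\beta$ is then $Y^\flat-\langle A,\tau\rangle$, where $\tau$ depends only on the fiber coordinate.

The terms of (A.1) containing second derivatives of $b$ sum to $\operatorname{Rm}_b(X,Y,Y,X)$, by (A.1) applied to $B$. Put
$$
\omega=\iota_XF_\tau,\qquad \delta=\langle(\nabla_XF)(X,Y),\tau\rangle.
$$
At the origin, the remaining contributions are
$$
\begin{aligned}
\mathsf a\mathsf a|\beta|^2&=\tfrac12|\omega|^2-\tfrac43\delta+(\nabla^2_{X,X}h)(\tau,\tau),&\qquad \mathsf b\mathsf b|\alpha|^2&=0,\\
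\mathsf b\mathsf a\langle\alpha,\beta\rangle&=\tfrac13\delta,& d|\alpha|^2&=0,\\
[\mathsf a,\mathsf b]&=-\tfrac12\omega^\sharp-F(X,Y)+(\nabla_Xh)\tau,& d\langle\alpha,\beta\rangle&=\tfrac12\omega.
\end{aligned}
$$
The last line gives $\mathsf a\mathsf b\langle\alpha,\beta\rangle=\frac13\delta-\frac14|\omega|^2$. Substituting into (A.1), the coefficient of $|\omega|^2$ is $\frac38+\frac1{16}-\frac3{16}=\frac14$, and the coefficient of $\delta$ is $-1$. This proves (2.1). ∎

## Appendix B. A Stiefel–Whitney class

**Lemma B.1.** *The top Stiefel–Whitney class of the bundle $\mathcal V$ in Section 7.1 vanishes if and only if $4\mid m$.*

*Proof.* Put $x=w_1(\gamma_1)$ and $y=w_1(\gamma_2)$, so that $x^m=y^3=0$. Then $w_i(\gamma_1^\perp)=x^i$ and $w_i(\gamma_2^\perp)=y^i$. Tensoring with $L=\gamma_1\otimes\gamma_2$ gives
$$
w_{m-1}(\gamma_1^\perp\otimes L)=\sum_{i=0}^{m-1}x^i(x+y)^{m-1-i}=\sum_{j=1}^m\binom mj x^{m-j}y^{j-1},
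$$
$$
w_2(\gamma_2^\perp\otimes L)=x^2+xy+y^2.
$$
Their product is
$$
\Bigl[\binom m1+\binom m2+\binom m3\Bigr]x^{m-1}y^2.
$$
By Lucas' theorem, the bracket is even exactly when $m\equiv0\pmod4$. ∎

## References

- [BH] S. Brendle and P. K. Hung, *A metric on $S^2\times S^2$ with positive sectional curvature*, arXiv:2608.19068.
- [CGS] L. F. Cavenaghi, B. Georgiev and L. D. Sperança, *Positively curved submersion metrics on $S^2\times S^2$ through Cheeger deformations*, arXiv:2612.00352.
- [CDR] L. M. Chaves, A. Derdzinski and A. Rigas, *A condition for positivity of curvature*, Bol. Soc. Brasil. Mat. 23 (1992).
- [Ch] J. Cheeger, *Some examples of manifolds of nonnegative curvature*, J. Differential Geom. 8 (1973).
- [Fe] D. Ferus, *Totally geodesic foliations*, Math. Ann. 188 (1970).
- [GS] K. Grove and C. Searle, *Positively curved manifolds with maximal symmetry-rank*, J. Pure Appl. Algebra 91 (1994).
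- [GFL1] S. Guo, E. X. Fang and J. Lu, *A metric with positive sectional curvature on $S^2\times S^3$*, arXiv preprint, August 2026.
- [GFL2] S. Guo, E. X. Fang and J. Lu, *A metric with positive sectional curvature on $S^3\times S^3$*, arXiv:2609.11980.
- [LP] X. Li and P. Petersen, *Positive sectional curvature on products of spheres with Riemannian submersions onto both factors*, arXiv:2612.08416.
- [MMM] M. Micheli, P. W. Michor and D. Mumford, *Sobolev metrics on diffeomorphism groups and the derived geometry of spaces of submanifolds*, Izv. Math. 77 (2013).
- [Ot] S. S. Ottenburger, *Geometric deformations and topology in positive sectional curvature*, arXiv:2612.13073.
- [STT] K. Shankar, K. Tapp and W. Tuschmann, *Nonnegatively and positively curved invariant metrics on circle bundles*, Proc. Amer. Math. Soc. 133 (2005).
- [Sp] L. D. Sperança, *On Riemannian foliations over positively curved manifolds*, J. Geom. Anal. 28 (2018).
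- [Ta] K. Tapp, *Conditions for nonnegative curvature on vector bundles and sphere bundles*, Duke Math. J. 116 (2003).
- [Vi] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202 (2009).
- [We] A. Weinstein, *Fat bundles and symplectic manifolds*, Adv. Math. 37 (1980).
- [X] *Positive sectional curvature on $S^6\times S^7$ with a Riemannian submersion onto the round $S^6$*, arXiv:2612.27702.
- [Zi] W. Ziller, *On M. Mueter's Ph.D. thesis on Cheeger deformations*, arXiv preprint, 2009.
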